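\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title{Cuckoo Filter: A Short Self-Contained Analysis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Eppstein (SWAT 2016) proved that a simplified cuckoo filter, with $n$ elements
and $b$ fingerprints per cell, can be filled almost completely with high
probability once its fingerprints have $\Omega((\log n)/b)$ bits. His proof is a
reduction to blocked cuckoo hashing, whose analysis contains most of the work.
We give a direct proof in which that analysis is replaced by a few lines of
elementary inequalities. The only result that we quote is the Chernoff bound.
The proof applies to every block size $b\ge 2$, allows a slightly higher load,
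and halves the required fingerprint length.
\end{abstract}

\section{Introduction}

The cuckoo filter of Fan, Andersen, Kaminsky, and Mitzenmacher~\cite{FAKM} is,
like the Bloom filter~\cite{Bloom}, a compact representation of a set that
answers membership queries with occasional false positives. It keeps an $f$-bit
fingerprint of each of $n$ elements in a table of $N$ cells, with room for $b$
fingerprints in a cell. Following cuckoo hashing~\cite{PR}, it allows each
fingerprint two possible cells, and it fails if the fingerprints cannot all be
placed. To save space, one would like $f$ to be small and the \emph{load factor}
$n/(bN)$ to be near one. However, short fingerprints make the two cells of an
element strongly dependent, and Fan et al.\ observed that a low failure
probability requires $f=\Omega((\log n)/b)$.

Eppstein~\cite{Epp} proved a matching guarantee for a simplified form of the
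filter. Suppose that $0<\delta<1$ and
\begin{equation}\label{eq:block}
b\ge 1+\frac{\ln(1/\delta)}{1-\ln 2}.
\end{equation}
His theorem states that, for a sufficiently large constant $b$, the filter
reaches load factor $1-\delta-\delta^2$ with failure probability $O(1/n^s)$
whenever $f>(s+1)(\log n)/b$. He divides the table into subtables, shows that
none of them receives too many elements, and then treats each one as a blocked
cuckoo hash table. For these tables he invokes the analysis of Dietzfelbinger
and Weidling~\cite{DW}, as presented by Kirsch, Mitzenmacher, and
Wieder~\cite{KMW}.

The difficulty of the theorem, including the origin of
condition~\eqref{eq:block}, lies in that last step. Like Sanders, Egner, and
Korst~\cite{SEK} before them, Dietzfelbinger and Weidling take a union bound
over the sets of cells that might be asked to hold too many elements. They then
divide the sizes of these sets into several ranges, each with its own estimates.
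Minaud and Papamanthou~\cite{MP} reworked the small sizes in order to allow a
stash, but rely on the original argument for the large ones. The exact load
thresholds for blocked cuckoo hashing are also known~\cite{CSW,FR}, by
considerably deeper arguments. More recent work on cuckoo filters by
Liu~\cite{Liu} concerns the number of evictions, and assumes fingerprints of at
least $\log N$ bits.

In this paper we prove Eppstein's theorem without using any result on cuckoo
hashing. We keep his subtables and his Chernoff bound on their loads, and we
start from the same kind of union bound as~\cite{SEK,DW}. Our contribution is
the way this bound is evaluated. For sets of $k$ cells in a subtable of $m$
cells, we compare each of its factors with a power of the one quantity
$(k/m)^k$. When we add the exponents, the inequality $z\ge 1+\ln z$ removes
their dependence on $k$, and what remains is controlled by~\eqref{eq:block}.
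Thus a single calculation handles small, intermediate, and nearly complete sets.
A trivial estimate for bounded $k$ then supplies the exponent of the failure
probability.

The resulting statement is somewhat stronger than the original. It holds for
every constant $b$ satisfying~\eqref{eq:block}, at load factor $1-\delta$, and
with $f\ge (s+1)(\log n)/(2b)$. In a final section, which the main proof does
not need, we extend it to non-constant block sizes and to filters with a stash.
As in~\cite{Epp}, we assume fully random hash functions and treat only the
simplified filter.

\section{Preliminaries}

We write $\log$ for logarithms to base two and $\ln$ for logarithms to base $e$.

\subsection{Simplified cuckoo filter}

Let $m=2^f$, and let the number $N$ of cells be a multiple of $m$. Each element
$u$ has a hash value $h(u)\in\{0,\dots,N-1\}$ and a fingerprint
$\phi(u)\in\{1,\dots,m-1\}$. All of these values are uniformly random and
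mutually independent. The fingerprint of $u$ must be stored in cell $h(u)$ or in
cell $h(u)\oplus\phi(u)$, where $\oplus$ is bitwise exclusive or. (The original
filter hashes $\phi(u)$ again before taking the exclusive or.) Every element has
its own copy of its fingerprint, so we may speak of storing the elements
themselves.

An insertion searches for a vacancy, for instance in breadth-first order. It
starts at the two cells of the new element, and from each full cell it continues
to the other cells of the elements stored there. If it reaches a vacancy, it
shifts elements along the path that it has found, making room for the new one.
If no vacancy is reachable, it fails. A filter is created by inserting its $n$
elements into an empty table.

\subsection{Standard estimates}

We use the following form of the Chernoff bound~\cite[Theorem~2.1]{JLR}: if $Y$
is a binomial random variable with mean at most $\mu$, and $a>0$, then
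\begin{equation}\label{eq:chernoff}
\Pr[Y\ge\mu+a]\le\exp\bigl(-a^2/(2\mu+a)\bigr).
\end{equation}
Also, if $0<k<m$, $x=k/m$, and $y=1-x$, then
$\binom mk x^ky^{m-k}\le(x+y)^m=1$, so
\begin{equation}\label{eq:entropy}
\frac1m\ln\binom mk\le x\ln\frac1x+y\ln\frac1y.
\end{equation}

\section{Subtables and overloaded sets}
\label{sec:structure}

Following Eppstein, we group the cells into $N/m$ \emph{subtables}, each
consisting of $m$ cells whose indices agree outside their last $f$ bits. The two
cells of an element belong to the same subtable. This subtable is uniformly
random and, given the subtable, the two cells are a uniformly random pair of
distinct cells within it.

Say that an element is \emph{confined} to a set $S$ of cells if both of its
cells are in $S$, and that $S$ is \emph{overloaded} if more than $b|S|$ elements
are confined to it. Suppose that an insertion fails, and let $S$ be the set of
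cells reached by its search. These cells lie in one subtable and are all full.
The $b|S|$ elements stored in them are confined to $S$, because the search
followed each one to its other cell. The new element is confined to $S$ as well.
This proves our first lemma.

\begin{lemma}\label{lem:witness}
If an insertion fails, then some subtable contains an overloaded set.
\end{lemma}

\section{Analysis}
\label{sec:analysis}

Fix $\delta\in(0,1)$ and an integer $b$ satisfying~\eqref{eq:block}; necessarily
$b\ge2$. Assume that $n\le(1-\delta)bN$, and put $\gamma=0.9\,\delta$. We will
show that any one subtable contains an overloaded set with probability
$O(m^{1-2b})$. Throughout this section, the constants in $O$-notation depend
only on $b$ and $\delta$.

\subsection{Overloaded sets of a given size}
\label{sec:size}

Call the subtable \emph{overfull} if it receives more than $(1-\gamma)bm$
elements. The number that it receives is binomial, with mean at most
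$(1-\delta)bm$. By~\eqref{eq:chernoff} with $a=\delta bm/10$,
\begin{equation}\label{eq:overfull}
\Pr[\text{the subtable is overfull}]\le e^{-\delta^2bm/200}=O(m^{1-2b}).
\end{equation}

Now condition on the set of elements that the subtable receives, and suppose
that it is not overfull. The size $k$ of an overloaded set must then satisfy
\begin{equation}\label{eq:range}
2\le k<(1-\gamma)m.
\end{equation}
For such a $k$, write $x=k/m$ and $y=1-x$, and note that $y>\gamma$. The
elements of the subtable are confined to a given set of $k$ cells independently,
each with probability $\binom k2/\binom m2\le x^2$. Therefore the number $X$ of
confined elements satisfies
\[
\mathrm{E}\bigl[(1+1/x)^X\bigr]\le(1+x^2/x)^{(1-\gamma)bm}=(1+x)^{(1-\gamma)bm},
\]
and Markov's inequality gives
\[
\Pr[X\ge bk+1]\le\Bigl(\frac{x}{1+x}\Bigr)^{bk+1}(1+x)^{(1-\gamma)bm}
\le x^{bk+1}(1+x)^{(y-\gamma)bm}.
\]
Summing over the sets of $k$ cells, we obtain the following.

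\begin{lemma}\label{lem:union}
Given that a subtable is not overfull, the probability that it contains an
overloaded set of size $k$ is zero outside the range~\eqref{eq:range}, and
within this range is at most $xT_k$, where
\[
T_k=\binom mk\,x^{bk}\,(1+x)^{(y-\gamma)bm}.
\]
\end{lemma}

\subsection{One estimate for all sizes}

Let $L=x\ln(1/x)$, so that $x^k=e^{-mL}$. We measure the logarithm of each
factor of $T_k$ in units of $mL$. Because $1/t$ is convex, its integral over
$[x,1]$ is at least the length of this interval times the value at its midpoint.
That is, $\ln(1/x)\ge 2y/(1+x)$, or equivalently
\[
\frac yL\le\frac{1+x}{2x}=1+\frac{y}{2x}.
\]
This has two consequences:
\begin{align}
\frac{y\ln(1+x)}{L}&\le\frac{(1+x)\ln(1+x)}{2x}\le\ln2,\label{eq:first}\\
\frac{y\ln(1/y)}{L}&\le\ln\frac1y+\frac{y\ln(1/y)}{2x}\le\ln\frac1y+\frac12.
\label{eq:second}
\end{align}
The last step of~\eqref{eq:first} holds because the convex function
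$(1+x)\ln(1+x)$ lies below its chord $2x\ln2$ on $[0,1]$. The last step
of~\eqref{eq:second} holds because $\ln(1/y)\le 1/y-1=x/y$.

Apply~\eqref{eq:entropy} and~\eqref{eq:second} to the first factor of $T_k$, and
apply~\eqref{eq:first} to the third, recalling that $y>\gamma$. We get
\begin{align*}
\frac{\ln T_k}{mL}
&\le\Bigl(\frac32+\ln\frac1y\Bigr)-b+b\Bigl(1-\frac\gamma y\Bigr)\ln2\\
&\le\frac12-b(1-\ln2)-\ln(b\gamma\ln2)
 &&\text{by $z\ge1+\ln z$ with $z=\frac{b\gamma\ln2}{y}$}\\
&\le-\frac12-\ln\frac{b\gamma\ln2}{2\delta}
 &&\text{by~\eqref{eq:block}.}
\end{align*}
Since $b\ge2$, the argument of the last logarithm is at least
$0.9\ln2>0.623>e^{-0.475}$. Hence the final expression is less than $-1/40$,
which establishes the next lemma.

\begin{lemma}\label{lem:key}
For every $k$ in the range~\eqref{eq:range}, $T_k\le(k/m)^{k/40}$.
\end{lemma}

\subsection{Total failure probability}
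\label{sec:total}

It remains to sum $xT_k$ over the range~\eqref{eq:range}. Each of the boundedly
many terms with $2\le k<80b$ satisfies
\[
xT_k\le m^k(k/m)^{bk+1}e^{bk}=O\bigl(m^{-(b-1)k-1}\bigr)=O(m^{1-2b}),
\]
using $1+x\le e^x$. For $k\ge80b$, Lemma~\ref{lem:key} and the inequality
$k/m<1-\gamma$ give
\[
xT_k\le (k/m)^{k/40}\le m^{-2b}\cdot k^{2b}(1-\gamma)^{k/40-2b},
\]
and the coefficients of $m^{-2b}$ here form a convergent series in $k$. Thus
\begin{equation}\label{eq:sum}
\sum_k xT_k=O(m^{1-2b}).
\end{equation}
By~\eqref{eq:overfull}, \eqref{eq:sum}, and Lemma~\ref{lem:union}, each of the
$N/m$ subtables contains an overloaded set with probability $O(m^{1-2b})$. By
Lemma~\ref{lem:witness}, the filter fails with probability $O(N/m^{2b})$. At a
constant positive load factor we have $N=O(n)$, so we have proved our main
result.

\begin{theorem}\label{thm:main}
Let $\delta\in(0,1)$ and the block size $b$ be constants with
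$b\ge1+\frac{\ln(1/\delta)}{1-\ln2}$. Then the creation of a simplified cuckoo
filter with $n$ elements, $N$ cells, $f$-bit fingerprints, and load factor at
most $1-\delta$ fails with probability $O(N/2^{2bf})$. In particular, at any
constant positive load factor that is at most $1-\delta$, the failure
probability is $O(1/n^s)$ whenever
\[
f\ge\frac{(s+1)\log n}{2b}.
\]
\end{theorem}

Eppstein's bound is the special case in which the load factor is
$1-\delta-\delta^2$ and $f>(s+1)(\log n)/b$.

\section{Large blocks and stashes}

\subsection{Non-constant block size}

The condition $f=\Omega((\log n)/b)$ remains sufficient if $b$ grows with $n$
while $\delta$ and the load factor stay fixed. Let $b_0\ge 2$ be the least
integer satisfying~\eqref{eq:block}, and write $T_k(b)$ to show the dependence
on the block size. Because $x\ge1/m$, equation~\eqref{eq:sum} gives
$\sum_kT_k(b_0)=O(m^{2-2b_0})=O(m^{-b_0})$. Because $\binom mk\ge1$, for all
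$b\ge b_0$ we have
\[
\sum_kT_k(b)\le\sum_kT_k(b_0)^{b/b_0}\le\Bigl(\sum_kT_k(b_0)\Bigr)^{b/b_0}.
\]
Lemma~\ref{lem:union} and the exponential bound in~\eqref{eq:overfull} hold for
every $b$. Hence the failure probability is at most $N(C/m)^b$, for a constant
$C$ depending only on $\delta$, and this is $O(1/n^s)$ once
$f\ge(s+1)(\log n)/b+\log C$.

For $b\le 2(s+1)(\ln n)/\delta^2$, the term $\log C$ is itself $O((\log n)/b)$.
For larger $b$, no condition on $f$ is needed. Indeed, an overloaded set must
contain a cell that equals $h(u)$ for more than $b$ elements $u$, and
by~\eqref{eq:chernoff} such a cell exists with probability at most
$Ne^{-\delta^2b/2}=O(1/n^s)$.

\subsection{Adding a stash}

Eppstein also proposed giving each subtable a \emph{stash}~\cite{KMW}, which
holds up to $\sigma$ elements whose insertions have failed. He left the
resulting gain in reliability as a conjecture, and Minaud and
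Papamanthou~\cite{MP} later determined it for blocked cuckoo hash tables. For
constant $b$ and $\sigma$, our proof gives the corresponding bound for filters
directly.

The set of cells reached by a failed search is filled by elements confined to
it, and later insertions cannot move them out. So if $\sigma+1$ insertions fail
in one subtable, the union $S$ of their sets has at least $b|S|+\sigma+1$
confined elements. With this threshold, Markov's inequality in
Section~\ref{sec:size} yields $x^{\sigma+1}T_k$ in place of $xT_k$. Both
estimates in Section~\ref{sec:total} are multiplied by $k^\sigma/m^\sigma$, the
series still converges, and the probability of an overfull subtable is still
negligible. Under the hypotheses of Theorem~\ref{thm:main}, a stash therefore
overflows with probability $O(N/2^{(2b+\sigma)f})$.

\begin{thebibliography}{99}

\bibitem{Bloom}
B.~H. Bloom.
Space/time trade-offs in hash coding with allowable errors.
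\emph{Communications of the ACM}, 13(7):422--426, 1970.

\bibitem{CSW}
J.~A. Cain, P.~Sanders, and N.~Wormald.
The random graph threshold for $k$-orientability and a fast algorithm for
optimal multiple-choice allocation.
In \emph{Proc.\ SODA}, pages 469--476, 2007.

\bibitem{DW}
M.~Dietzfelbinger and C.~Weidling.
Balanced allocation and dictionaries with tightly packed constant size bins.
\emph{Theoretical Computer Science}, 380(1--2):47--68, 2007.

\bibitem{Epp}
D.~Eppstein.
Cuckoo filter: Simplification and analysis.
In \emph{Proc.\ SWAT}, volume~53 of \emph{LIPIcs}, 2016. arXiv:1604.06067.

\bibitem{FAKM}
B.~Fan, D.~G. Andersen, M.~Kaminsky, and M.~Mitzenmacher.
Cuckoo filter: Practically better than Bloom.
In \emph{Proc.\ CoNEXT}, pages 75--88, 2014.

\bibitem{FR}
D.~Fernholz and V.~Ramachandran.
The $k$-orientability thresholds for $G_{n,p}$.
In \emph{Proc.\ SODA}, pages 459--468, 2007.

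\bibitem{JLR}
S.~Janson, T.~{\L}uczak, and A.~Ruci\'nski.
\emph{Random Graphs}. Wiley, 2000.

\bibitem{KMW}
A.~Kirsch, M.~Mitzenmacher, and U.~Wieder.
More robust hashing: Cuckoo hashing with a stash.
\emph{SIAM Journal on Computing}, 39(4):1543--1561, 2010.

\bibitem{Liu}
M.~Liu.
Fresh-priority eviction for cuckoo filters: Exploiting latent randomness under
XOR hashing. arXiv:2611.01599, 2026.

\bibitem{MP}
B.~Minaud and C.~Papamanthou.
Generalized cuckoo hashing with a stash, revisited. arXiv:2010.01890.

\bibitem{PR}
R.~Pagh and F.~F. Rodler.
Cuckoo hashing.
\emph{Journal of Algorithms}, 51(2):122--144, 2004.

\bibitem{SEK}
P.~Sanders, S.~Egner, and J.~Korst.
Fast concurrent access to parallel disks.
In \emph{Proc.\ SODA}, pages 849--858, 2000.

\end{thebibliography}

\end{document}
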